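\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\de}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A single residue and the mirror theorem for local $\bbC\bbP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D45 (primary), 14N35, 14J33, 37K10}
\keywords{Frobenius manifolds, almost duality, mirror symmetry, Ablowitz--Ladik, resolved conifold.}

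\begin{abstract}
We give a short, self-contained proof of the mirror theorem of Brini, Carlet
and Rossi, which identifies the Dubrovin dual of the Ablowitz--Ladik Frobenius
manifold with the equivariant quantum cohomology of the resolved conifold. We
take the derivative of the logarithmic superpotential in the K\"ahler direction
as a coordinate $y$ on the spectral curve. The Jacobi algebra then becomes
$\bbC[y]/(y^2-Q)$, and a single residue shows that its trace is the coefficient
of $y$. The dual metric and the dual three-point function are obtained by
squaring and cubing a linear polynomial. Multiplying this polynomial by $1+y$
gives the Ablowitz--Ladik manifold itself, together with its flat coordinates.
We also correct a sign in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius manifolds are the common language of genus zero Gromov--Witten theory
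and of dispersionless integrable hierarchies \cite{Du96}. A basic example with a
Calabi--Yau target is the resolved conifold, or local $\bbC\bbP^1$. This is the
total space of $\cO_{\bbP^1}(-1)\oplus\cO_{\bbP^1}(-1)$, on which we let
$\bbC^*$ act with weights $\nu$ and $-\nu$ along the fibers. Let $H$ be the
hyperplane class. At the point $s\mathbf 1+wH$ the equivariant genus zero
potential is \cite[\S2.2]{Br}
\begin{equation}\label{eq:GW}
F_0^{\rm GW}(s,w)=-\frac{s^2w}{2\nu^2}+\Li_3(\re^w),
\qquad \Li_3(x)=\sum_{d\ge1}\frac{x^d}{d^3}.
\end{equation}
Dubrovin \cite{Du08} had met a trilogarithmic prepotential in the long-wave
limit of the Ablowitz--Ladik (AL) lattice, and Brini \cite{Br} proposed that
the AL hierarchy governs this Gromov--Witten theory in all genera.

\subsection{The mirror theorem and its proofs}

Brini, Carlet and Rossi \cite{BCR} explained the genus zero correspondence by
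means of the dispersionless Lax symbol
\begin{equation}\label{eq:lambda}
\lambda(p)=p\,\frac{p-\re^v}{p-\re^{v+w}}.
\end{equation}
They showed that $\lambda$ is the superpotential of a conformal Frobenius
manifold $\cM_{AL}$ whose unit is not flat \cite[Theorem~2.6]{BCR}. Their main
result, which we call the mirror theorem, computes the almost dual of
$\cM_{AL}$ in the sense of \cite{Du04} and finds \eqref{eq:GW}, up to rescaling
\cite[Theorem~3.4]{BCR}.

Both theorems are established in \cite{BCR} by direct calculation, which is
outlined for the first and omitted for the second. There are two metrics and
two three-point functions, hence fourteen components, each a sum of residues.
The unit and the Euler field are found by solving for the critical values and
changing coordinates.

The example has since been placed in wider settings, in two directions. On one
side, Romano \cite{Ro} and Brini, Carlet, Romano and Rossi \cite{BCRR} treat
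structures of dual type on double Hurwitz spaces, and \cite{BCRR} extends the
mirror theorem to a family of toric threefolds; see \cite{RS} for earlier dual
prepotentials of this kind and \cite{Ma} for Hurwitz spaces of any genus. The
usual way to obtain an explicit dual prepotential in this setting is to move the
contour to the zeros and poles of the superpotential, and to evaluate the
components case by case. On the other side, $\cM_{AL}$ is related to the
Frobenius manifold of $\bbP^1$ by a generalized Legendre transformation
\cite{SS,LYZZ,LQZ}. Xiong, Yu and Zhou \cite{XYZ} have recently related the
Gromov--Witten theories of $\bbP^1$ and of the conifold in all genera by
comparing spectral curves.

Our aim is to remove the component-by-component calculation from the original
theorems. In Section~\ref{sec:hom} we use $y=\de_w\log\lambda$ as the coordinate
on the $p$-sphere and evaluate all the residue sums at once
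(Lemma~\ref{lem:key}). This gives the product and the Euler field
(Proposition~\ref{prop:alg}), and then the full description of $\cM_{AL}$
(Theorem~\ref{thm:hom}). In Section~\ref{sec:dual} the mirror theorem
(Theorem~\ref{thm:main}) reduces to the binomial expansion of
$(\rd v+y\,\rd w)^n$ for $n=2,3$. Its proof rests on Lemma~\ref{lem:key} and
Proposition~\ref{prop:alg} alone. We move no contour and never need the critical
values explicitly. From \cite{BCR} and from the general theory of Hurwitz spaces
and almost duality we take only definitions. Section~\ref{sec:out} comments on
the scope of the method, and Appendix~\ref{app} discusses a sign.

The idea of matching a divisor class with a derivative of the superpotential in
the Jacobi algebra is standard in toric mirror symmetry. It goes back to Batyrev
\cite{Ba} and Givental \cite{Gi}; see \cite[\S3.1]{FLZ} for the equivariant
projective line. Moreover, $1/y$ is proportional to the coordinate in which
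$\lambda$ becomes the superpotential of $\bbP^1$, and which is used in
\cite{XYZ}. What we add is the factorization \eqref{eq:key} and the derivation
of both theorems from it.

\section{The Ablowitz--Ladik superpotential and its Jacobi algebra}
\label{sec:hom}

\subsection{The Landau--Ginzburg data}

Let $M=\{(v,w)\in\bbC^2:\re^w\neq1\}$ be the set of parameters for which
\eqref{eq:lambda} has degree two. This is the parametrization of the Hurwitz
space $M_{0;1,1}$ used in \cite{BCR}. Tangent vectors $X,Y,Z$ of $M$ act on
$\lambda$ at fixed $p$, and $\lambda'=\de_p\lambda$. The metric and the
three-point function are
\begin{equation}\label{eq:LG}
\eta(X,Y)=\sum\Res_{\rd\lambda=0}\frac{X\lambda\;Y\lambda}{\lambda'}\frac{\rd p}{p^2},
\qquad
c(X,Y,Z)=\sum\Res_{\rd\lambda=0}\frac{X\lambda\;Y\lambda\;Z\lambda}{\lambda'}\frac{\rd p}{p^2}.
\end{equation}
The product is defined by $\eta(X\cdot Y,Z)=c(X,Y,Z)$, and the Euler field by
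$E=\sum_iu_i\de_{u_i}$, where the $u_i$ are the critical values of $\lambda$.
Proposition~\ref{prop:alg} will show that these definitions make sense. We
denote the resulting structure by $\cM_{AL}$.

We write symmetric tensors as polynomials in the differentials. Thus
$2\,\rd v\,\rd w$ is the metric with Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the tensor of
third derivatives of $F$ in coordinates $x_i$ is
$\sum_{i,j,k}F_{ijk}\,\rd x_i\,\rd x_j\,\rd x_k$. Prepotentials are understood
locally, with any branch of $\log$ and $\Li_3$.

\subsection{A normal form for the residue}

Fix a point of $M$. Let $A$ be the algebra of complex functions on the critical
set of $\lambda$, and write $\equiv$ for equality on this set. Put
\[
y=\de_w\log\lambda=\frac{\re^{v+w}}{p-\re^{v+w}},\qquad
Q=\frac{\re^w}{\re^w-1},\qquad
\kappa=\rd v+y\,\rd w .
\]

\begin{lem}\label{lem:key}
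We have $A=\bbC[y]/(y^2-Q)$, the function $\lambda$ is invertible in $A$, and
$X\lambda\equiv\lambda\,\kappa(X)$ for every tangent vector $X$. Define
$\tau:A\to\bbC$ by $\tau(a+by)=b$. Then, for every $f$ holomorphic near the
critical points,
\begin{equation}\label{eq:trace}
\sum\Res_{\rd\lambda=0}\,f\,\frac{\lambda}{\lambda'}\frac{\rd p}{p^2}=\tau(f).
\end{equation}
\end{lem}

\begin{proof}
The function $y$ is a M\"obius coordinate on the $p$-sphere, and
\begin{equation}\label{eq:three}
\lambda=p\,\frac{Q+y}{Q},\qquad
p\,\de_py=-(y+y^2),\qquad\text{whence}\qquad
\lambda'=\frac{Q-y^2}{Q}.
\end{equation}
Since $Q\neq0,1$, the points $y=\pm\sqrt Q$ are distinct, and they avoid the
poles $y=0,\infty$ and the zeros $y=-1,-Q$ of $\lambda$. This proves the first
two claims. As $\lambda$ is homogeneous of degree one in $(p,\re^v)$, we have
$\de_v\lambda=\lambda-p\lambda'\equiv\lambda$. Together with
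$\de_w\lambda=y\lambda$, this proves the third. Finally, \eqref{eq:three} gives
\begin{equation}\label{eq:key}
\frac{\lambda}{p\lambda'}\,\frac{\rd p}{p}
=\frac{y+Q}{y+y^2}\cdot\frac{\rd y}{y^2-Q}.
\end{equation}
The first factor on the right equals $1$ where $y^2=Q$. Regarding $f$ as a
function of $y$, the sum of residues is therefore
$\big(f(\sqrt Q)-f(-\sqrt Q)\big)/(2\sqrt Q)=\tau(f)$.
\end{proof}

The map $\kappa:T_{(v,w)}M\to A$ sends $\de_v,\de_w$ to $1,y$, so it is a linear
isomorphism. We use it to transfer the Landau--Ginzburg data to $A$.

\begin{prop}\label{prop:alg}
The metric $\eta$ is non-degenerate, and
\begin{equation}\label{eq:alg}
\eta=\tau(\lambda\kappa^2),\qquad
c=\tau(\lambda^2\kappa^3),\qquad
\kappa(X\cdot Y)\equiv\lambda\,\kappa(X)\kappa(Y).
\end{equation}
The product is commutative, associative and semisimple, the critical values are
canonical coordinates, and $E=\de_v$.
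\end{prop}

\begin{proof}
The first two formulae are Lemma~\ref{lem:key} applied to \eqref{eq:LG}. The
pairing $\tau(fh)$ on $A$ has Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the basis $1,y$,
and $\lambda$ is invertible. Hence $\eta$ is non-degenerate and the third
formula follows from the first two. It says that
$X\mapsto X\lambda\equiv\lambda\kappa(X)$ is an algebra isomorphism onto
$A\simeq\bbC\oplus\bbC$. By the chain rule, the value of $X\lambda$ at the
$i$-th critical point is $Xu_i$. So the $u_i$ are local coordinates, and the
$\de_{u_i}$ are the primitive idempotents. The equations $Eu_i=u_i$ now read
$\kappa(E)\equiv1$, that is, $E=\de_v$.
\end{proof}

\subsection{The conformal Frobenius structure}

We can now recover \cite[Theorem~2.6]{BCR}. A reader interested only in the
mirror theorem may go directly to Section~\ref{sec:dual}.

\begin{thm}[Brini--Carlet--Rossi]\label{thm:hom}
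$\cM_{AL}$ is a semisimple Frobenius manifold of charge $d=1$ with non-flat
unit. The functions $t_1=\re^v(\re^w-1)$ and $t_2=v+w$ are flat coordinates,
with $\eta=2\,\rd t_1\,\rd t_2$. The prepotential, the unit and the Euler field
are
\begin{equation}\label{eq:F}
F_0=\tfrac12t_1^2t_2+t_1\re^{t_2}+\tfrac12t_1^2\log t_1,\qquad
e=\frac{t_1\de_{t_1}-\de_{t_2}}{t_1-\re^{t_2}},\qquad
E=t_1\de_{t_1}+\de_{t_2},
\end{equation}
and the non-degeneracy condition $[e,E]=e$ holds.
\end{thm}

\begin{proof}
We have $Q=\re^{t_2}/t_1$ and $p=\re^{t_2}(1+y)/y$. Thus \eqref{eq:three} gives
\[
\lambda=t_1(1+y)(1+Q/y)\equiv t_1(1+y)^2.
\]
We absorb a factor $1+y$ into $\kappa$ by setting
\[
\theta=(1+y)\kappa\equiv(\rd v+Q\,\rd w)+y\,(\rd v+\rd w)
=\frac{\rd t_1}{t_1}+y\,\rd t_2 .
\]
Since $Q\neq1$, the differentials $\rd t_1,\rd t_2$ are independent. By
\eqref{eq:alg},
\begin{align*}
\eta&=t_1\,\tau(\theta^2)=2\,\rd t_1\,\rd t_2,\\
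c&=t_1^2\,\tau\big((1+y)\theta^3\big)
=\frac{\rd t_1^3}{t_1}+3\,\rd t_1^2\,\rd t_2
+3\re^{t_2}\,\rd t_1\,\rd t_2^2+t_1\re^{t_2}\,\rd t_2^3,
\end{align*}
because $\tau\big((1+y)y^k\big)=1,1,Q,Q$ for $k=0,1,2,3$. The last expression is
the tensor of third derivatives of $F_0$.

The unit satisfies $\lambda\kappa(e)\equiv1$. Therefore
\[
\theta(e)\equiv\frac{1}{t_1(1+y)}\equiv\frac{1-y}{t_1-\re^{t_2}},
\]
which is the stated formula for $e$. Its components are not constant, so $e$ is
not flat. Finally $E=\de_v=t_1\de_{t_1}+\de_{t_2}$ is linear, and it assigns
degree one to both $t_1$ and $\re^{t_2}$. The formulae above then show that
$L_E\eta=\eta$, $L_Ec=2c$ and $L_Ee=-e$. These are the homogeneity conditions
for $d=1$ and the relation $[e,E]=e$.
\end{proof}

\section{The mirror of local $\bbC\bbP^1$}
\label{sec:dual}

\subsection{Almost duality and the trilogarithm}

We first recall the construction of \cite{Du04}.

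\begin{defn}
On the locus where $E$ is invertible for the product, the \emph{Dubrovin dual}
is given by the intersection form, product and three-point function
\[
g(X,Y)=\eta(E^{-1}\cdot X,Y),\qquad
X\star Y=E^{-1}\cdot X\cdot Y,\qquad
\widehat c\,(X,Y,Z)=g(X\star Y,Z).
\]
A \emph{dual prepotential} is a function whose tensor of third derivatives, in
flat coordinates of $g$, is $\widehat c$.
\end{defn}

In \cite[Definition~3.1]{BCR} the same objects are written in terms of
covectors, multiplied by means of $\eta$. Indeed, $g$ is the inverse of the form
$i_E(\alpha\cdot\beta)$, and $\widehat c\,(X,Y,Z)$ is the value on $Z$ of the
product of the covectors $g(X,-)$ and $g(Y,-)$.

The following is the mirror theorem \cite[Theorem~3.4]{BCR}, with one sign
corrected as explained in Remark~\ref{rmk:sign}.

\begin{thm}[Brini--Carlet--Rossi]\label{thm:main}
The Dubrovin dual of $\cM_{AL}$ is defined on all of $M$, and $\kappa$
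identifies its tangent algebras with the Frobenius algebras $(A,\tau)$. The
coordinates $v,w$ are flat for $g$, the unit is the constant vector field
$E=\de_v$, and the dual prepotential is
\begin{equation}\label{eq:Fhat}
\widehat F_0=\tfrac12v^2w-\Li_3(\re^w).
\end{equation}
\end{thm}

\begin{proof}
Since $\kappa(E)=1$, the last formula in \eqref{eq:alg} shows that $\kappa$ turns
multiplication by $E$ into multiplication by $\lambda$. This is invertible at
every point of $M$, and dividing by it removes the factors of $\lambda$ from
\eqref{eq:alg}. We get $\kappa(X\star Y)\equiv\kappa(X)\kappa(Y)$, so the unit is
$\de_v$, and
\begin{align*}
g&=\tau\big((\rd v+y\,\rd w)^2\big)=2\,\rd v\,\rd w,\\
\widehat c&=\tau\big((\rd v+y\,\rd w)^3\big)=3\,\rd v^2\,\rd w+Q\,\rd w^3 .
\end{align*}
It remains to note that $\de_w^3\Li_3(\re^w)=\re^w/(1-\re^w)=-Q$.
\end{proof}

Comparing \eqref{eq:Fhat} with \eqref{eq:GW}, we obtain genus zero mirror
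symmetry for local $\bbC\bbP^1$ in the form
\begin{equation}\label{eq:mirror}
F_0^{\rm GW}(s,w)=-\widehat F_0(s/\nu,w).
\end{equation}
Since $\kappa(X)\equiv X\log\lambda$, formula \eqref{eq:trace} says that
$g=\tau(\kappa^2)$ and $\widehat c=\tau(\kappa^3)$ are the sums \eqref{eq:LG}
with $\lambda$ replaced by $\log\lambda$. The mirror is therefore the
Landau--Ginzburg model with superpotential $\log\lambda$.

\begin{rmk}\label{rmk:sign}
The dual prepotential is printed in \cite{BCR} as $\frac12v^2w+\Li_3(\re^w)$,
and it is matched with \eqref{eq:GW} by the substitution $v=\ri s/\nu$. The
printed function is $-\widehat F_0(\ri v,w)$. It thus differs from
\eqref{eq:Fhat} only by a rescaling of $v$ and an overall factor, and it leads
to the same mirror statement \eqref{eq:mirror}. With $v$ normalized as in
\eqref{eq:lambda} and with unit $\de_v$, however, the minus sign is forced.
Appendix~\ref{app} confirms this from other formulae of \cite{BCR}.
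\end{rmk}

\begin{rmk}
For $\nu\neq0$, the assignment $H\mapsto\nu y$ identifies the quantum cohomology
with $(A,-\nu^{-3}\tau)$. The critical point equation $y^2=Q$ becomes the quantum
relation
\[
H^2=\re^w(H-\nu)(H+\nu).
\]
This explains the choice of coordinate: $y$ is the mirror of the hyperplane
class, and $\tau$ is the mirror of integration over the zero section.
\end{rmk}

\subsection{Twisted periods and the quantum differential equation}

The identities \eqref{eq:three} also show directly that the periods of
$\lambda^z\,\rd p/p$, which are evaluated in \cite[\S3.3]{BCR} as hypergeometric
functions, solve the quantum differential equation of \cite{Br}.

\begin{prop}\label{prop:per}
Let $\gamma$ be a closed contour avoiding the zeros and poles of $\lambda$,
along which a branch of $\lambda^z$ is single-valued. Then
$\Pi=\oint_\gamma\lambda^z\,\rd p/p$ satisfies $\de_v\Pi=z\Pi$ and
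$\de_w^2\Pi=z^2Q\,\Pi$. Consequently $\de_i\de_j\Pi=z\,(\de_i\star\de_j)\Pi$ for
$i,j\in\{v,w\}$.
\end{prop}

\begin{proof}
Homogeneity gives $(\de_v-z)\lambda^z=-p\,\de_p\lambda^z$. From
$\de_wy=y+y^2$ and \eqref{eq:three} we get
\[
(\de_w^2-z^2Q)\lambda^z=z\big(y+y^2+z(y^2-Q)\big)\lambda^z
=-z\,p\,\de_p\big((Q+y)\lambda^z\big).
\]
Both right-hand sides become exact when multiplied by $\rd p/p$. The last claim
follows because $\de_v$ is the unit and $\de_w\star\de_w=Q\,\de_v$.
\end{proof}

\section{Outlook}
\label{sec:out}

Our argument uses a special feature of \eqref{eq:lambda}: one function is both a
coordinate on the spectral curve and, together with $1$, a flat basis of the
Jacobi algebra. For the higher rational reductions of \cite{BCRR} the Jacobi
algebra has larger dimension, and we do not claim to simplify the mirror theorem
proved there. It would be interesting to know whether those models admit a
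normal form for the trace that is as effective as \eqref{eq:key}.

\appendix
\section{The sign of the trilogarithm}
\label{app}

This appendix is not used in the proofs. A prepotential
$\frac12v^2w\mp\Li_3(\re^w)$ with unit $\de_v$ gives
$\de_w\star\de_w=\pm Q\,\de_v$. We check in two ways, without
Lemma~\ref{lem:key}, that the formulae of \cite{BCR} require the upper sign.

First, start from the prepotential $F_0$ in \eqref{eq:F}, which is the one
printed in \cite{BCR}. With $b=\re^{t_2}$ and $\de_i=\de_{t_i}$, its
multiplication table is
\[
\de_1\cdot\de_1=\de_1+t_1^{-1}\de_2,\qquad
\de_1\cdot\de_2=b\,\de_1+\de_2,\qquad
\de_2\cdot\de_2=t_1b\,\de_1+b\,\de_2 .
\]
Since $E=t_1\de_1+\de_2$ and $\de_w=b\,\de_1+\de_2$, we find
\[
E\cdot E=t_1(t_1+3b)\,\de_1+(3t_1+b)\,\de_2,\qquad
\de_w\cdot\de_w=\frac{b}{t_1}\,E\cdot E .
\]
As $b/t_1=Q$, this says that $\de_w\star\de_w=Q\,\de_v$.

Second, one of the periods computed in \cite[\S3.3]{BCR} is a constant multiple
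of
\[
\Pi=\re^{zv}\,{}_2F_1(z,-z;1;\re^w)=\re^{zv}\big(1-z^2\re^w+O(\re^{2w})\big).
\]
Hence $\de_w^2\Pi/\Pi=-z^2\re^w+O(\re^{2w})$. This agrees with $z^2Q$, as in
Proposition~\ref{prop:per}, and not with $-z^2Q$.

\begin{thebibliography}{BCRR}

\bibitem[Ba]{Ba} {\sc V.~Batyrev}, Quantum cohomology rings of toric manifolds,
{\it Ast\'erisque} 218 (1993), 9--34.

\bibitem[Br]{Br} {\sc A.~Brini}, The local Gromov--Witten theory of
$\bbC\bbP^1$ and integrable hierarchies, {\it Comm. Math. Phys.} 313 (2012),
571--605. arXiv:1002.0582.

\bibitem[BCRR]{BCRR} {\sc A.~Brini, G.~Carlet, S.~Romano, P.~Rossi}, Rational
reductions of the 2D-Toda hierarchy and mirror symmetry, {\it J. Eur. Math.
Soc.} 19 (2017), 835--880. arXiv:1401.5725.

\bibitem[BCR]{BCR} {\sc A.~Brini, G.~Carlet, P.~Rossi}, Integrable hierarchies
and the mirror model of local $\bbC\bbP^1$, {\it Physica D} 241 (2012),
2156--2167. Statements and numbering are quoted from arXiv:1105.4508.

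\bibitem[Du1]{Du96} {\sc B.~Dubrovin}, Geometry of 2D topological field
theories, in {\it Integrable systems and quantum groups}, Lecture Notes in Math.
1620, Springer, 1996, pp.~120--348.

\bibitem[Du2]{Du04} {\sc B.~Dubrovin}, On almost duality for Frobenius
manifolds, {\it Amer. Math. Soc. Transl. Ser.~2} 212 (2004), 75--132.
arXiv:math/0307374.

\bibitem[Du3]{Du08} {\sc B.~Dubrovin}, On universality of critical behaviour in
Hamiltonian PDEs, {\it Amer. Math. Soc. Transl. Ser.~2} 224 (2008), 59--109.

\bibitem[FLZ]{FLZ} {\sc B.~Fang, C.-C.~M.~Liu, Z.~Zong}, The Eynard--Orantin
recursion and equivariant mirror symmetry for the projective line.
arXiv:1411.3557.

\bibitem[Gi]{Gi} {\sc A.~Givental}, Homological geometry and mirror symmetry,
in {\it Proceedings of the ICM (Z\"urich, 1994)}, Birkh\"auser, 1995,
pp.~472--480.

\bibitem[LQZ]{LQZ} {\sc S.-Q.~Liu, H.~Qu, Y.~Zhang}, Legendre transformations of
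a class of generalized Frobenius manifolds and the associated integrable
hierarchies. arXiv:2411.15496.

\bibitem[LYZZ]{LYZZ} {\sc S.-Q.~Liu, D.~Yang, Y.~Zhang, C.~Zhou}, On equivariant
Gromov--Witten invariants of resolved conifold with diagonal and anti-diagonal
actions, {\it Lett. Math. Phys.} 112 (2022).

\bibitem[Ma]{Ma} {\sc S.~Ma}, Generalized Frobenius structures on Hurwitz
spaces, their open extensions and associated principal hierarchies.
arXiv:2610.39411.

\bibitem[RS]{RS} {\sc A.~Riley, I.~A.~B.~Strachan}, A note on the relationship
between rational and trigonometric solutions of the WDVV equations.
arXiv:nlin/0605005.

\bibitem[Ro]{Ro} {\sc S.~Romano}, Frobenius structures on double Hurwitz spaces.
arXiv:1210.2312.

\bibitem[SS]{SS} {\sc I.~A.~B.~Strachan, R.~Stedman}, Generalized Legendre
transformations and symmetries of the WDVV equations. arXiv:1610.05538.

\bibitem[XYZ]{XYZ} {\sc D.~Xiong, J.~Yu, J.~Zhou}, All-genus equivalence between
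$\bbP^1$ and resolved conifold with diagonal and anti-diagonal actions via
topological recursion. arXiv:2611.35709.

\end{thebibliography}

\end{document}
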